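# Price competition between two vendors is EXP-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caragiannis et al. asked whether mixed equilibria of price competition among single-product vendors can be computed efficiently. We prove that they cannot, without any complexity assumption. Consider two vendors with zero costs and a constant number of buyer types whose two valuations are independent. It is EXP-complete to tell whether, in every equilibrium, the second vendor almost always charges about 1/2 or almost always charges about 1. The same instances make it EXP-hard to tell whether equilibria are at least 99% or at most 81% efficient. We also classify the problem when inverse-polynomial regret is allowed. It is then solvable in polynomial time for independent valuations or boundedly many types, and PPAD-complete for general duopolies.

## 1. Introduction

### Model

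We use the model of [1]. There are $m$ vendors and $n$ buyer types. Type $i$ has rational probability $\mu_i$ and rational valuations $v_{ij}\le 1$, all written in binary. Production costs can be subtracted from valuations, so we take them to be zero.

Vendor $j$ posts a price $p_j\in[0,1]$. Each buyer purchases a product maximizing $v_{ij}-p_j$, provided this maximum is nonnegative. Ties between vendors are broken by a measurable rule. Our lower bounds hold for every rule, and our algorithms work for every polynomial-time computable rule.

An *$\varepsilon$-equilibrium* is a profile of independent price distributions in which no vendor can gain more than $\varepsilon$ by moving to any real price. Welfare, SW, is the expected valuation of the product bought, and OPT is its maximum over all assignments. In a duopoly we write $(v_1,v_2)$ for the valuations of a random buyer and $(p,q)$ for the prices.

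### Previous results

Caragiannis et al. [1] proved that deciding whether a *pure* equilibrium exists is NP-hard. They also showed that it takes polynomial time if either the number of vendors or the number of types is constant. They asked whether mixed equilibria exist, whether they can be computed efficiently, and how efficient they are.

Babaioff, Lucier and Nisan [2] posed the computational question for Bertrand networks, in which each buyer values at most two products, each at 1. The strongest previous result I know is due to Hajiaghayi and Shin [3]. They show that finding an $\varepsilon$-equilibrium of a Bertrand network is PPAD-complete for a constant $\varepsilon$, with profits normalized per seller. Their reduction uses unboundedly many sellers and types. They also show that an equilibrium with prescribed revenues may need exponentially many price intervals. Related PPAD and FIXP results are known for first-price auctions [4, 5].

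PPAD problems, and approximate solutions of FIXP problems, can be computed in polynomial space. Hardness for these classes gives only conditional time lower bounds. EXP-completeness is known for games whose payoffs are specified by arbitrary programs [6].

### New results

**Theorem 1.** *There is an absolute constant $n_0$ with the following property. For every language $\mathcal L\in\mathrm{EXP}$, a polynomial-time algorithm maps each string $x$ to a rational $\varepsilon>0$ and a duopoly. The valuations $v_1,v_2\in[0,1]$ are independent, and each takes at most $n_0$ values. In every $\varepsilon$-equilibrium, and so in every exact equilibrium:*

- *if $x\in\mathcal L$, then $\Pr[0.49\le q\le 0.51]\ge 0.99$ and $\mathrm{SW}\ge 0.99\,\mathrm{OPT}$;*
- *if $x\notin\mathcal L$, then $\Pr[q\ge 0.99]\ge 0.99$ and $\mathrm{SW}\le 0.81\,\mathrm{OPT}$.*

*Distinguishing the two cases, given the market and $\varepsilon$, is EXP-complete. Every deterministic algorithm that distinguishes them takes time $2^{\Omega(\sqrt{\ell})}$ on infinitely many instances, where $\ell$ is the bit length.*

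The input is a list of constantly many numbers and the output is one bit, so the lower bound is not caused by the size of an equilibrium. Unless PSPACE = EXP, the bit cannot be found in polynomial space, or by reduction to PPAD or to FIXP approximation. The hard markets satisfy both of the restrictions that make pure equilibria easy in [1].

The $\varepsilon$ in Theorem 1 is exponentially small. The next theorem shows that this is unavoidable.

**Theorem 2.** *If the distribution of $(v_1,v_2)$ is given as a mixture of $r$ product distributions, an $\varepsilon$-equilibrium can be computed in time $(2/\varepsilon)^{O(r)}\operatorname{poly}(\ell)$.*

One can always take $r=n$. Independent valuations have $r=1$.

**Theorem 3.** *Every bimatrix game can be transformed in polynomial time into a duopoly with exactly the same mixed equilibria, after relabelling actions as prices. Finding an $\varepsilon$-equilibrium of a duopoly, with $1/\varepsilon$ in unary, is PPAD-complete.*

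Together these give the following classification for two vendors.

| Valuations | $1/\varepsilon$ in unary | $\varepsilon$ in binary |
|---|---|---|
| Independent | polynomial time | EXP-complete |
| Constantly many types | polynomial time | EXP-complete (for a large enough constant) |
| Arbitrary | PPAD-complete | EXP-complete |

Section 7 answers the other two questions of [1] by standard methods.

**Proposition 4.** *For any number of vendors, a mixed equilibrium exists if ties are broken toward higher prices. Under any tie-breaking rule, every mixed equilibrium has $\mathrm{SW}\ge(1-e^{-1/n})\mathrm{OPT}$.*

### Idea of the main proof

A buyer who compares the two products makes vendor 1's profit depend on a *shifted copy* of vendor 2's price distribution function. Since vendor 1 may deviate to any price, a few buyer types impose a shift-invariant inequality at exponentially many points. We use such inequalities to make vendor 2's distribution function record a computation.

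There are three obstacles.

1. A direct encoding of a computation can double the error at each step. We encode an interactive proof instead, so that errors only add (Section 2).
2. Buyer masses are positive and distribution functions are monotone. We store each variable as a pair of opposite perturbations of a uniform distribution (Section 3).
3. The resulting zero-sum game must be realized by profit-maximizing vendors facing independent valuations (Section 4).

## 2. From computations to shift-invariant inequalities

Put $\eta=10^{-3}$. Fix an EXP-complete language $\mathcal L_0$ that is decidable in time $2^{O(|x|)}$ but not in time $O(2^{|x|})$. A tagged union of a padded complete language and a language from the time hierarchy theorem will do. It suffices to prove Theorem 1 for $\mathcal L_0$.

A *machine* has finitely many states and counters. Each state does one of the following:

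- increments or decrements a counter and moves to a specified state;
- branches on whether a counter is zero;
- lets a controller choose between two states;
- chooses between two states by a fair coin;
- accepts or rejects.

The *value* of a configuration is the maximum probability of acceptance from it.

**Lemma 5.** *There is a fixed machine with the following property. From $x$ one can compute in polynomial time an initial configuration and an integer $N=2^{O(|x|^2)}$ such that every run halts within $N$ steps and keeps its counters in $\{0,\dots,N-1\}$. The value $\mathrm{val}$ of the initial configuration is $1$ if $x\in\mathcal L_0$ and at most $\eta$ otherwise.*

This is essentially a theorem of Fortnow and Lund [7]. We include a proof in the style of [8], using the sum-check protocol [9].

*Proof.* View a Turing machine for $\mathcal L_0$ as a cellular automaton that runs for $2^s$ steps on a ring of $2^s$ cells, where $s=O(|x|)$. The final content of cell 0 gives the answer.

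Embed the alphabet in a field $\mathbb F$ of characteristic two and size $\Theta(s2^s)$, with a large implied constant. The local rule is then a polynomial $g$ of constant degree. Index cells by $\{0,1\}^s$, and let $X_t:\mathbb F^s\to\mathbb F$ be the multilinear extension of the configuration at time $t$. Let $Q(r,a,b,c)$ be the multilinear extension of the predicate "$r=b$, $a=b-1$, $c=b+1$" on ring positions. Then
$$X_{t+1}(r)=\sum_{a,b,c\in\{0,1\}^s}Q(r,a,b,c)\,g\big(X_t(a),X_t(b),X_t(c)\big),$$
because both sides are multilinear in $r$ and agree on the cube.

A verifier starts from the claim that the final content of cell 0 is accepting. Sum-check reduces a claim about one value of $X_{t+1}$ to three values of $X_t$. The prover sends a polynomial of degree at most $2s$, claimed to be the restriction of $X_t$ to a quadratic curve through those three points. The verifier uses it to finish the sum-check, and continues with its claimed value at a random point of the curve. It evaluates $Q$ and $X_0$ by direct summation.

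An honest prover always succeeds. In each of the $2^s$ stages, a false claim turns into a true one with probability $O(s/|\mathbb F|)$, so the total error is at most $\eta$. All coins are public. The verifier stores $O(s)$ field elements, so it uses space $O(s^2)$, and it always halts in time $2^{O(s)}$.

Let the controller choose the prover's bits. Store the tape as two stacks, each encoded by an integer in a counter. Stack operations are multiplication and division by constants, which take $2^{O(s^2)}$ counter steps each. ∎

A *shift system* has real unknowns $z_j(t)$ for $j\in[h]$ and $t\in[T]$. It consists of *families* of inequalities
$$\sum_i a_i\,z_{j_i}(d_i+e)\le b\qquad(e=0,1,\dots,L),\tag{1}$$
where the $d_i$ are integers in $[1,T-L]$ and $\sum_i|a_i|=\tfrac12$. Periodic problems of this general kind go back to Orlin [10].

**Lemma 6.** *From $x$ one can compute in polynomial time a shift system, an output unknown $z_{j^*}(t^*)$, and a rational $\gamma\in(0,\eta]$. The number $h$, the number of families and the number of terms are $O(1)$, and all numbers have $O(|x|^2)$ bits. Moreover:*

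*(a) the system has a solution with entries in $[0,1]$ and output $\mathrm{val}$;*

*(b) every real assignment that violates each inequality by at most $\gamma$ has output at least $\mathrm{val}-\eta$.*

*Proof.* Suppose the machine has $k$ counters. Put $T=N^k$, and encode counter contents $(y_0,\dots,y_{k-1})$ by $t=1+\sum_i y_iN^i$. Use an array $V_\sigma$ for each state $\sigma$ and two arrays $\psi_{i,0},\psi_{i,1}$ for each counter $i$.

Impose the following inequalities for every $t$ for which all arguments lie in $[T]$. Here $\sigma',\sigma_0,\sigma_1$ denote successor states.

| Instruction at $\sigma$ | Inequalities |
|---|---|
| add $\pm1$ to counter $i$ | $V_\sigma(t)\ge V_{\sigma'}(t\pm N^i)$ |
| go to $\sigma_0$ if counter $i$ is zero, else to $\sigma_1$ | $V_\sigma(t)\ge V_{\sigma_b}(t)-\psi_{i,b}(t)$ for $b=0,1$ |
| controller's choice | $V_\sigma(t)\ge V_{\sigma_b}(t)$ for $b=0,1$ |
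| coin | $V_\sigma(t)\ge\frac12V_{\sigma_0}(t)+\frac12V_{\sigma_1}(t)$ |
| accept | $V_\sigma(t)\ge1$ |
| reject | $V_\sigma(t)\ge0$ |

Also impose
$$\psi_{i,0}(t)\le0\quad(1\le t\le N^i),\qquad \psi_{i,1}(t)\le0\quad(N^i<t\le N^{i+1}),$$
$$\psi_{i,b}(t+N^{i+1})\le\psi_{i,b}(t).$$
Omit empty families. Dividing each family by 2, 4 or 6 puts it in the form (1). The output is the entry of $V$ at the initial configuration.

For (a), set $\psi_{i,b}(t)=0$ if branch $b$ is the correct outcome of testing counter $i$ at $t$, and set it to 1 otherwise. Extend the machine to all pairs $(\sigma,t)$: updates add $\pm N^i$ to $t$, and leaving $[T]$ causes rejection. Let $V$ be the value function of this finite decision process. Its optimality equations imply all the inequalities. Runs from the initial configuration are unchanged, so the output is $\mathrm{val}$.

For (b), the unscaled inequalities hold up to $6\gamma$. Hence $\psi_{i,b}(t)\le6T\gamma$ whenever $b$ is the correct branch. Consider a reachable configuration from which at most $d$ steps remain. By induction on $d$, the entry of $V$ there is at least its value minus $6(d+1)(T+1)\gamma$. Take $\gamma=\eta/(6(N+1)(T+1))$. ∎

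## 3. From inequalities to a zero-sum contest

A *contest* is the following zero-sum game. The row player chooses a row $w\in[R]$ and a *discount* $e\ge0$. The column player chooses a column $c\in[C]\cup\{\mathrm{exit}\}$ and a discount $f\ge0$. The column player pays
$$U=\begin{cases}\alpha_w-e+f+K_{wc}(e-f),&c\in[C],\\[2pt] \alpha_w-e+f/2,&c=\mathrm{exit}.\end{cases}\tag{2}$$
The $\alpha_w$ are constants. Each $K_{wc}$ is a nondecreasing, right-continuous step function with finitely many jumps, and we require
$$\sup K_{wc}<\inf K_{w+1,c}.\tag{3}$$

For a mixed column strategy $y$, let $\Phi(y)=\sup_{w,e}\mathbb E_yU$. Call $y$ *$\theta$-optimal* if $\Phi(y)\le\inf\Phi+\theta$.

**Lemma 7.** *From $x$ one can compute in polynomial time a contest and a rational $\theta\in(0,1)$ such that every $\theta$-optimal $y$ satisfies*
$$\big|\Pr\nolimits_y[c\ne\mathrm{exit}]-\mathrm{val}\big|\le4\eta.$$
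*The contest has $O(1)$ rows, columns and jumps, and all numbers have $O(|x|^2)$ bits.*

*Proof.* Take the system of Lemma 6 and put
$$\rho=\frac{\eta^2}{2hT},\qquad \zeta=\frac{\rho\gamma^2}{32},\qquad \theta=\eta\zeta .$$

**Columns.** Besides exit, there are *computing columns* $(j,+)$ and $(j,-)$ for $j\in[h]$, and two columns called yes and no. Given $y$, let $m_c$ be the probability of column $c$. Let $Y_c(f)$ be the probability of choosing $c$ with discount at most $f$. Define
$$Z_j^\pm=Y_{(j,\pm)}/\rho,\qquad E=m_{\rm yes}+\frac1\eta\sum_{c\ne{\rm yes},\,{\rm exit}}m_c-1 .$$
The intended strategy has $Z_j^\pm(f)=f\pm z_j(f)$ and $E=0$.

**Rows.** Each row $w$ has a test function $g_w(e)$. Rows $1$ and $R$ have $g_w(e)=-e$. The rows between them carry the following tests.

(i) For each $j\in[h]$:
$$g(e)=\tfrac12(Z_j^++Z_j^-)(e)-e .$$

(ii) For each family (1):
$$g(e)=\sum_i|a_i|\Big(Z_{j_i}^{\operatorname{sgn}a_i}(e+d_i)-d_i\Big)+\tfrac14(Z_1^++Z_1^-)(e+T-L)-\tfrac{T-L}2-e-b .$$
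The middle terms serve to switch the test off when $e>L$.

(iii) The test in (ii) for the single inequality $\frac12z_{j^*}(t^*)\le b$, with $L=0$ and $b=m_{\rm yes}/(2(1-\eta))$.

Put $\Gamma=1/\rho+2$. Let $\lambda_1=-2R\Gamma$, $\lambda_R=2R\Gamma$, and $\lambda_w=w\Gamma$ for $1<w<R$. We choose the contest so that
$$\mathbb E_yU=\operatorname{cost}(y)+g_w(e)+\lambda_wE,\tag{4}$$
where
$$\operatorname{cost}(y)=\zeta m_{\rm yes}+\mathbb E_y\Big[(f-T)\mathbf 1_{c\text{ computing}}+f\,\mathbf 1_{c\in\{\rm yes,no\}}+\tfrac f2\mathbf 1_{c=\rm exit}\Big].$$

This has the form (2). A term $aY_c(e+d)$ is a jump of height $a$ at $-d$ in $K_{wc}$. A multiple of $m_c$ is an additive constant in $K_{wc}$. The remaining constants form $\alpha_w$.

Condition (3) also holds. From one row to the next, the term $\lambda_wE$ raises every $K_{wc}$ by at least $\Gamma$. The jumps in a row have total height at most $1/\rho$. The only other row-dependent constant in any $K_{wc}$ comes from (iii) and has absolute value below 1.

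**A good strategy.** Take the solution from Lemma 6(a), set $z_j(0)=0$, and interpolate linearly. Each $z_j$ is 1-Lipschitz. Let $Z_j^\pm(f)=f\pm z_j(f)$ on $[0,T]$, and let it be constant after $T$. These functions are nondecreasing with slope at most 2. They give the computing columns total probability $2hT\rho=\eta^2$.

Put $m_{\rm yes}=(1-\eta)\mathrm{val}$ and $m_{\rm no}=\eta(1-\eta-m_{\rm yes})$. Then $E=0$, which also shows that the probability used so far is at most 1. Put the rest on exit. Use discount zero on yes, no and exit.

Every test is nonpositive. This is clear for (i). For (ii) and (iii), when $0\le e\le L$ we have
$$g(e)=\sum_ia_iz_{j_i}(e+d_i)-b\le0,$$
since the shifts are integers and the interpolation is linear. When $e\ge L$, the first sum in $g$ grows at rate at most $2\sum_i|a_i|=1$ and the second term is constant, so $g$ is nonincreasing.

For every strategy $y$,
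$$\int(f-T)\,dY_c\ge-\int_0^TY_c(f)\,df,\tag{5}$$
with equality if the discounts are at most $T$. Writing $\Phi_0=-\rho hT^2$, the strategy above therefore shows that
$$\inf\Phi\le\Phi_0+\zeta\,\mathrm{val}.\tag{6}$$

**Every $\theta$-optimal strategy nearly solves the system.** Let $y$ be $\theta$-optimal, and put
$$r=\sup_{w,e}\big(g_w(e)+\lambda_wE\big),\qquad D_j(f)=2f-Z_j^+(f)-Z_j^-(f).$$
Rows $1$ and $R$ give $r\ge2R\Gamma|E|\ge0$. Hence each of the tests (i)–(iii) is at most $r+R\Gamma|E|\le2r$. In particular, (i) gives $D_j\ge-4r$.

By (4), (5) and (6),
$$\zeta m_{\rm yes}+\rho\sum_j\int_0^T\big(D_j(f)+4r\big)\,df+(1-2\eta^2)\,r\le\zeta(\mathrm{val}+\eta)\le2\zeta .$$
All terms on the left are nonnegative. Therefore
$$m_{\rm yes}\le\mathrm{val}+\eta,\qquad r\le4\zeta,\qquad\int_0^T\max(D_j,0)\,df\le2\zeta/\rho .\tag{7}$$

Monotonicity turns the integral bound into a pointwise one. Suppose $D_j(f)=\Delta>0$ for some $f\le T$. Then $\Delta\le2f$, and $D_j(f-u)\ge\Delta-2u$ for $0\le u\le\Delta/2$. So $\Delta^2/4\le2\zeta/\rho$, that is, $\Delta\le\gamma/2$. Also $4r\le16\zeta\le\gamma/2$. Thus $|D_j|\le\gamma/2$ on $[0,T]$.

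Define $z_j(t)=Z_j^+(t)-t$, so that $Z_j^-(t)=t-z_j(t)-D_j(t)$. Substitute this into (ii) and (iii) at integers $e\in[0,L]$. Each corresponding inequality is violated by at most
$$2r+\big(\tfrac12+\tfrac14\big)\tfrac\gamma2\le\gamma .$$
Lemma 6(b) gives $z_{j^*}(t^*)\ge\mathrm{val}-\eta$. Test (iii) then gives
$$m_{\rm yes}\ge(1-\eta)(\mathrm{val}-\eta-2\gamma)\ge\mathrm{val}-4\eta .$$
Finally, $|E|\le r\le1$, so the columns other than yes and exit have total probability at most $2\eta$. Together with (7), this proves the lemma. ∎

## 4. From the contest to a duopoly

We realize the contest with prices near a large number $P$, except that exit corresponds to a price near $2P$. For now prices and valuations lie in $[0,2P]$. We rescale at the end. All constants in $O(\cdot)$ are absolute.

Rows and columns become peaks of the vendors' monopoly revenue curves. Hajiaghayi and Shin [3] create similar peaks using auxiliary sellers.

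### One step function

Let $\Gamma'=1+2\max_{w,c}\sup|K_{wc}|$. Order the *blocks* $(w,c)\in[R]\times[C]$ by $cR+w$. By (3), the functions $K_{wc}+c\Gamma'$ are positive, and each has supremum below the infimum of the next.

Give each block an *entry jump*, from the previous supremum (zero for the first block) to its own infimum. Let $k_1,\dots,k_I>0$ be the heights of all entry jumps and all jumps of the $K_{wc}$. Let $\xi$ bound the absolute values of the jump locations of the $K_{wc}$. Put
$$\bar K=\sum_ik_i,\qquad\Lambda=2I\bar K,\qquad W=100\big(1+\Lambda+C\Gamma'+\max_w|\alpha_w|+\xi\big),$$
$$G=10W,\qquad H=(C+2)RG,\qquad J=100IH,\qquad P=C_0J^2/\theta,$$
where $C_0$ is a sufficiently large absolute constant.

Translate the jumps of $K_{wc}$ by $(cR+w)G$, and place its entry jump at $(cR+w)G-G/2$. Let $d_i\in(0,H)$ now denote the resulting position of the jump of height $k_i$. Then $K(z)=\sum_ik_i\mathbf 1[z\ge d_i]$ satisfies
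$$K\big((cR+w)G+u\big)=K_{wc}(u)+c\Gamma'\qquad(|u|\le W).\tag{8}$$

Define the *anchors*
$$\bar p_w=P-wG,\qquad\bar q_c=P+cRG .$$
For $e,f\in[0,W]$, identify contest strategies with prices:
$$(w,e)\leftrightarrow p=\bar p_w-e,\qquad(c,f)\leftrightarrow q=\bar q_c-f,\qquad(\mathrm{exit},f)\leftrightarrow q=2P-f .$$
We call these price intervals *windows*.

### The valuations

We define two finite measures $\nu_1,\nu_2$, with three kinds of atoms.

*Comparison atoms.* For $i\in[I]$, give $\nu_1$ weight $k_i/\bar K$ at $A_i=P+10iH$. Give $\nu_2$ weight $1/(2I)$ at $B_i=A_i+d_i$. Thus
$$\Lambda\,\nu_1(A_i)\,\nu_2(B_i)=k_i .\tag{9}$$
Put $\omega_2=\Lambda\sum_{i>j}\nu_1(A_i)\nu_2(B_j)\le\Lambda/2$ and $\beta_c=c\Gamma'+\omega_2$.

*Exit atom.* Give $\nu_2$ weight $(P+J+\Lambda)/(2P)$ at $2P$.

*Anchor atoms.* Write $M_j(p)=p\,\nu_j([p,\infty))$ for the monopoly revenue. Give the anchors the weights determined by
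$$M_1(\bar p_w)=P+J+\alpha_w,\qquad M_2(\bar q_c)=P+J+\beta_c .\tag{10}$$

These weights are positive. Up to $O(J^2/P^2)$, the tail weights prescribed by (10) are
$$1+\frac{J+\alpha_w+wG}P\qquad\text{and}\qquad1+\frac{J+\beta_c-cRG}P .$$
Since $|\alpha_w|,\beta_c\le W/100$, they strictly increase as the anchor decreases. They also exceed the total weights above the anchors, which are $1$ and $1+(J+\Lambda)/(2P)$ respectively. The anchor atoms have total weight $O(J/P)$.

Let $\delta=\Lambda/P$. Draw $v_1$ and $v_2$ independently, with $\Pr[v_j=a]=\delta\nu_j(a)$ at each atom $a$, and $v_j=0$ otherwise. Let $u_j$ be vendor $j$'s profit divided by $\delta$. At all prices, $0\le u_j\le M_j(p_j)\le2P$.

**Lemma 8.** *Let $\varepsilon'=\theta/(C_0P)$. In every $\varepsilon'$-equilibrium for the payoffs $u_1,u_2$, each vendor prices outside its windows with probability at most $\varepsilon'$. Conditioned on its windows, vendor 2's strategy is $\theta$-optimal in the contest.*

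*Proof.* **Prices outside the windows.** By pricing just below an anchor, a vendor sells to every buyer who values its product at least at that anchor and values the other product at zero. Whatever its rival does, the supremum of its deviation payoffs is therefore at least
$$(P+J-W/100)(1-2\Lambda/P)\ge P+J-W/20 .$$

Now take a price $p$ outside vendor $j$'s windows, and consider the smallest atom of $\nu_j$ that is at least $p$.

- If it is an anchor or the exit atom, it exceeds $p$ by more than $W$ and its tail weight is at least $1/2$. So $M_j(p)\le P+J+W/100-W/2$.
- If it is a comparison atom, then $M_j(p)\le(P+11IH)\big(1+\frac{J+\Lambda}{2P}\big)\le P+0.7J$.
- If there is none, then $M_j(p)=0$.

In every case $p$ has regret at least 1. Such prices therefore have probability at most $\varepsilon'$.

**Payoffs inside the windows.** Write $\approx$ for equality up to $O(J^2/P)$. At positive prices, independence gives
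$$u_j=M_j(p_j)-\Lambda\frac{p_j}PX_j,\tag{11}$$
where $X_j$ is the $\nu_1\otimes\nu_2$-weight of the buyers who have $v_j\ge p_j$ but buy from the rival. Pairs containing an anchor atom contribute $O(J/P)$ to $X_j$.

First let $p=\bar p_w-e$ and $q=\bar q_c-f$. Then $q-p=(cR+w)G+e-f$ lies in $(0,H)$. The remaining pairs behave as follows.

- The pair $(A_i,2P)$ buys from vendor 2.
- The pair $(A_i,B_j)$ buys from vendor 1 if $i>j$, and from vendor 2 if $i<j$.
- The pair $(A_i,B_i)$ buys from vendor 1 if $q-p>d_i$, and from vendor 2 if $q-p<d_i$.

Let $K^\tau=\sum_ik_i\tau_i$, where $\tau_i$ is the share of type $(A_i,B_i)$ that buys from vendor 1. This number lies between the left limit of $K$ at $q-p$ and $K(q-p)$. By (9),
$$\Lambda X_1\approx\omega_1-K^\tau,\qquad\Lambda X_2\approx\omega_2+K^\tau,$$
for a constant $\omega_1$. Both $p_j/P$ and the tail weights in these windows are $1+O(J/P)$. So (10) and (11) give
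$$u_1\approx P+J-\omega_1+\alpha_w-e+K^\tau,\qquad u_2\approx P+J+c\Gamma'-f-K^\tau .\tag{12}$$

Next let $q=2P-f$. Every buyer with $v_1=A_i$ now buys from vendor 1. Hence $X_1=O(J/P)$ and $X_2=\frac12+O(J/P)$. Also $M_2(q)\approx P+J+\Lambda-f/2$ and $q/P=2+O(J/P)$. Therefore
$$u_1\approx P+J+\alpha_w-e,\qquad u_2\approx P+J-f/2 .\tag{13}$$

Let $U^\tau$ be the payoff (2) with $K_{wc}(e-f)$ replaced by $K^\tau-c\Gamma'$. By (8), it differs from $U$ only at jumps. Equations (12) and (13) say that, on all pairs of windows,
$$u_1\approx U^\tau+(\text{a function of }q),\qquad u_2\approx-U^\tau+(P+J+\alpha_w-e).$$
In each formula, the added term does not depend on the vendor's own price.

Condition both equilibrium strategies on their windows, and call the results $y_1$ and $y_2$. Conditioning changes expected payoffs by $O(P\varepsilon')$. So $(y_1,y_2)$ is an equilibrium of the zero-sum game $U^\tau$, with discounts in $[0,W]$, up to error $O(P\varepsilon'+J^2/P)$. For large $C_0$ this error is at most $\theta/2$.

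**Removing the cap and the ties.** Each $K_{wc}$ varies by at most $\bar K<W-1$. So in the contest, a discount above $W-1$ is worse for either player than discount zero.

We have $U^\tau\le U$. Moreover, $U^\tau$ at row discount $e+t$ is at least $U$ at row discount $e$, minus $t$, for every small $t>0$. Hence the row player's best-response value against $y_2$ in the game $U^\tau$ is exactly $\Phi(y_2)$.

For every column strategy $y$ with discounts in $[0,W]$, we conclude that
$$\Phi(y_2)\le U^\tau(y_1,y_2)+\theta/2\le U^\tau(y_1,y)+\theta\le\Phi(y)+\theta .$$
Such strategies approach $\inf\Phi$, so $y_2$ is $\theta$-optimal. ∎

### Proof of Theorem 1

Divide prices and valuations by $2P$, and put $\varepsilon=\delta\varepsilon'/(2P)$. Each valuation takes at most $I+R+C+2=O(1)$ values. Every number is obtained from those of Lemma 7 by $O(1)$ arithmetic operations, so $\ell=O(|x|^2)$.

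Apply Lemmas 5, 7 and 8.

- If $x\in\mathcal L_0$, both vendors price in non-exit windows with probability at least $1-6\eta$. There $q=\frac12+O(J/P)$.
- If $x\notin\mathcal L_0$, vendor 2 prices in the exit window with probability at least $1-6\eta$. There $q=1-O(J/P)$.

For welfare, work before rescaling, in units of $\delta P$, and ignore errors of order $J/P$. Then $\mathbb Ev_1=1$ and $\mathbb Ev_2=\frac12+1$, where the two summands come from the comparison atoms and the exit atom. Anchor atoms and buyers with two nonzero valuations are negligible. So $\mathrm{OPT}=5/2$.

When both prices are in non-exit windows, welfare is $5/2$. When $q$ is in the exit window, vendor 2 sells only to the exit atom, so welfare is at most 2. The stated bounds on SW follow.

Theorem 2 with $r=n$ computes an $\varepsilon$-equilibrium in exponential time, so the promise problem is in EXP. Finally, an algorithm running in time $2^{c\sqrt\ell}$, for a small enough constant $c>0$, would decide $\mathcal L_0$ in time $O(2^{|x|})$. This contradicts the choice of $\mathcal L_0$. ∎

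## 5. The algorithm: proof of Theorem 2

The sum of the two *demands* has low rank, although the sum of the profits need not. After guessing the two equilibrium profits, we can exploit this as Kannan and Theobald [11] do for games of fixed rank.

Let $\tau=1/\lceil2/\varepsilon\rceil$, and restrict prices to the grid $\{\tau,2\tau,\dots,1\}$. A price at most $\tau$ earns at most $\tau$. Replacing a higher price by the largest grid price strictly below it loses no buyers and at most $\tau$ in profit. So it suffices to find a $\tau$-equilibrium of the grid game.

Let $\lambda_1,\dots,\lambda_r$ be the mixture weights. In component $k$, write $F_k(p)=\Pr[v_1<p]$ and $G_k(q)=\Pr[v_2<q]$. The demands satisfy
$$D_1(p,q)+D_2(p,q)=1-\sum_k\lambda_kF_k(p)G_k(q).\tag{14}$$

Enumerate $\pi_1,\pi_2,\varphi_1,\dots,\varphi_r$ over the multiples of $\tau^2/3$ in $[0,1]$. For each choice, consider these linear constraints on grid distributions $x$ and $y$:
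$$p\,D_1(p,y)\le\pi_1\ \ \forall p,\qquad q\,D_2(x,q)\le\pi_2\ \ \forall q,\qquad\mathbb E_xF_k\le\varphi_k\ \ \forall k,$$
$$\pi_1\mathbb E_x[1/p]+\pi_2\mathbb E_y[1/q]+\sum_k\lambda_k\varphi_k\,\mathbb E_yG_k\le1+\tau .\tag{15}$$

*Some choice is feasible.* Take an exact equilibrium of the grid game. Let $\pi_1,\pi_2$ be its profits and let $\varphi_k=\mathbb E_xF_k$. On the supports, $D_1(p,y)=\pi_1/p$ and $D_2(x,q)=\pi_2/q$. By (14), the left side of (15) equals 1. Rounding the parameters up preserves the other constraints and adds at most $(\tau^2/3)(2/\tau+1)\le\tau$.

*Every feasible pair is a $\tau$-equilibrium.* The constraints and (14) give
$$\mathbb E_x\Big[\frac{\pi_1}p-D_1(p,y)\Big]+\mathbb E_y\Big[\frac{\pi_2}q-D_2(x,q)\Big]\le\tau .$$
Both integrands are nonnegative, and multiplying them by $p\le1$ and $q\le1$ cannot increase them. Thus vendor $j$ earns at least $\pi_j-\tau$, while no grid price earns more than $\pi_j$.

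There are $(2/\varepsilon)^{O(r)}$ linear programs, each of size $\operatorname{poly}(\ell,1/\varepsilon)$. ∎

## 6. Every bimatrix game is a duopoly: proof of Theorem 3

Membership in PPAD follows by solving the grid game of Section 5, which is a bimatrix game of polynomial size.

For the embedding, let $A,B\in[0,1]^{k\times k}$ be rational payoff matrices, with $k\ge2$. (A rectangular game is treated identically, using only the indices that occur.) We use unnormalized masses and valuations. Let $P=C_0k^3$ for a large integer $C_0$, and take anchors
$$s_i=P+i,\qquad t_j=P+kj .$$
The differences $t_j-s_i$ are distinct integers in $[0,k^2)$. Define target demands
$$D^1_{ij}=\frac{A_{ij}+10Pt_j}{s_i},\qquad D^2_{ij}=\frac{B_{ij}+10Ps_i}{t_j},\qquad S=D^1+D^2 .$$
We use three groups of buyers.

**The first group sets total demand.** For $i,j<k$, create a type with valuations $(s_i+\frac12,\,t_j)$ and mass
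$$\mu_{ij}=S_{i+1,j}+S_{i,j+1}-S_{ij}-S_{i+1,j+1}.$$
This differs by at most $4/P$ from
$$10Pk\Big(\frac1{s_is_{i+1}}+\frac1{t_jt_{j+1}}\Big)\ge\frac{5k}P .$$
So the masses are positive, and their total is $O(k^3/P)$.

At prices $(s_i,t_j)$, the type indexed by $(i',j')$ abstains exactly when $i'<i$ and $j'<j$. By telescoping, the demands $N^1,N^2$ from this group satisfy
$$N^1_{ij}+N^2_{ij}=S_{ij}-S_{i1}-S_{1j}+\text{constant}.\tag{16}$$

**The second group divides demand between the vendors.** Put
$$K_{ij}=D^1_{ij}-N^1_{ij}-S_{i1}+10P+10 .$$
We have $D^1_{ij}=10P+10(t_j-s_i)+O(k^3/P)$ and $S_{i1}=20P+O(k^2/P)$. Hence
$$K_{ij}=10(t_j-s_i+1)+O(k^3/P).$$
So $K_{ij}$ is positive and strictly increasing in $d=t_j-s_i$.

For each such $d$, create a type $(3P,\,3P+d-\frac12)$ whose mass is the increment of $K$ at $d$, starting from zero. At $(s_i,t_j)$ this group gives vendor 1 demand $K_{ij}$ and vendor 2 demand $\max K-K_{ij}$. By (16), the two groups together give demands $D^1_{ij}+a_i$ and $D^2_{ij}+b_j$, for some $a_i,b_j=O(P)$.

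**The third group enforces the anchors.** Let $M=P^5$. Create types $(s_i,0)$ so that the mass with valuation at least $s_i$ is $M/s_i-a_i$. Similarly, create types $(0,t_j)$ with tail masses $M/t_j-b_j$. These tails are positive and strictly decreasing, so all masses are positive. The profits at $(s_i,t_j)$ are now exactly
$$M+10Pt_j+A_{ij}\qquad\text{and}\qquad M+10Ps_i+B_{ij}.$$
The terms added to $A$ and $B$ do not affect incentives.

Pricing just below an anchor guarantees $M-O(P^2)$. A price outside the windows $[s_i-\frac18,s_i]$, or $[t_j-\frac18,t_j]$ for vendor 2, earns at most $M-M/(16P)+O(P^2)$. Within a pair of windows, all purchases are the same as at the anchors, because the relevant surplus differences at the anchors are half-integers. Rounding a window price up to its anchor therefore increases the vendor's profit and leaves its rival's profit unchanged.

It follows that the exact equilibria are supported on the anchors and are precisely the equilibria of $(A,B)$.

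In an $\varepsilon$-equilibrium, prices outside the windows have probability at most $\varepsilon$. Conditioning on the windows and rounding up gives an $O(M\varepsilon)$-equilibrium of $(A,B)$. Normalizing masses and valuations changes $\varepsilon$ by a factor polynomial in $k$. Finding a $1/k$-equilibrium of a $k\times k$ game with payoffs in $[0,1]$ is PPAD-hard [12], which completes the proof. ∎

## 7. Existence and efficiency: proof of Proposition 4

**Existence.** We follow Reny [13]; see also Simon and Zame [14]. When ties go to higher prices, total profit is upper semicontinuous in the price vector.

A vendor can undercut by an arbitrarily small amount. So the supremum of its deviation profits equals the supremum, over $p$, of $p$ times the probability that a buyer strictly prefers it to every alternative. This is lower semicontinuous in the rivals' strategies under weak convergence.

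Total regret is therefore lower semicontinuous on the compact space of mixed profiles. Its infimum is zero, by Nash's theorem applied to finer and finer grids. Hence it attains zero.

**Efficiency.** This is a smoothness argument in the style of [15]. Fix an equilibrium, and let $\pi$ be the largest vendor profit. Let $w_i=\max(0,\max_jv_{ij})$, and let $U_i\ge0$ be the random surplus of type $i$.

If $w_i>0$, the vendor that type $i$ values most can charge $p$ and win that type whenever $U_i<w_i-p$. So
$$\mu_i\Pr[w_i-U_i>p]\le\pi/p .$$
Integrating over $p\in[e^{-1/n}w_i,\,w_i]$ gives
$$(1-e^{-1/n})\,\mu_iw_i\le\mu_i\mathbb EU_i+\pi/n,$$
which also holds when $w_i=0$. Summing over the types yields
$$(1-e^{-1/n})\,\mathrm{OPT}\le\sum_i\mu_i\mathbb EU_i+\pi\le\mathrm{SW}.\qquad∎$$

With the lower bound of [1], the worst-case mixed price of anarchy lies between $n$ and $(1-e^{-1/n})^{-1}<n+1$.
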